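\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\str}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lbl}{\operatorname{lbl}}

\begin{document}

\title{Virtual strings and the skein algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turaev identified the skein algebra of virtual knots with the polynomial
algebra on the non-trivial homotopy classes of virtual strings. We give a
short self-contained proof of this theorem. It consists of one computation
with the Reidemeister moves and an induction on the number of arrows. We also
recover the Hopf algebra structure and the group law on the homotopy
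invariants of strings.
\end{abstract}

\maketitle

\centerline{\bf Contents}
\medskip

\noindent{\bf 1. Introduction}

\noindent{\bf 2. Strings, virtual knots, and the skein algebra}

\noindent{\bf 3. Proof of Theorem \ref{main}}

\noindent{\bf 4. Comultiplication and the group of invariants}

\section{Introduction}

A virtual string records the double points of a closed curve on a surface by
arrows attached to a circle. If the arrows carry signs, the same picture
represents a virtual knot in the sense of L.~Kauffman \cite{Ka}. V.~Turaev
\cite[Theorem 10.3.1]{Tu2} showed that, modulo a skein relation, virtual
knots generate a polynomial algebra over $\QQ[z]$ whose variables are the
non-trivial homotopy classes of strings. The isomorphism, denoted $\nabla$,
is an explicit state sum.

The proof in \cite{Tu2} has two parts, both resting on the theory of skein
quantization of \cite{Tu1}. First, $\nabla$ is built from the iterates of a
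comultiplication. The existence of this comultiplication and the
multiplicativity of $\nabla$ come from \cite[Theorem 9.2, Lemma 13.4]{Tu1}.
Second, injectivity is proved by means of another state sum, going in the
opposite direction. Its coefficients are the values of a special function on
oriented trees, and its homotopy invariance comes from
\cite[Lemma 15.1.1]{Tu1}.

Our proof needs no comultiplication, no function on trees, no second state
sum, and no surfaces. We consider the state sum before imposing any moves. At
that level it is an isomorphism, simply because it is triangular with respect
to the number of arrows. We then check that it takes each Reidemeister move
to the underlying homotopy move, \emph{up to homotopy moves on strings with
fewer arrows}. This one statement shows that $\nabla$ is well defined and, by
induction, that it is injective. The proof occupies Section \ref{proof} and
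uses no outside results. Section \ref{hopf} is a complement, in which the
comultiplication is deduced from the theorem.

Several ingredients are taken from earlier work. The state sum and its
triangularity are Turaev's, and the labelings behind it go back to F.~Jaeger
\cite{Ja}. Cuts are studied in \cite[Section 15]{Tu1} and \cite{Tu3}.
Counting linear orders by volumes is standard, see R.~Stanley \cite{St}. The
elementary identity \eqref{three} below also underlies
\cite[Lemma 11.2.1(iii)]{Tu2}, where it serves the second state sum.
Filtering an ideal by the size of its relations is familiar from G.~Bergman's
diamond lemma \cite{Be}, which T.~Schedler \cite{Sc} used to prove a related
theorem for necklace Lie algebras. The new point is Lemma \ref{moves}, whose
control of the number of arrows replaces the second part of Turaev's proof.

\section{Strings, virtual knots, and the skein algebra}

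\subsection{Definitions}\label{defs}
A \emph{string} of \emph{rank} $m\geq 0$ is an oriented circle with $m$
ordered pairs of points, called \emph{arrows}, all $2m$ \emph{endpoints}
being distinct. An (arrow) \emph{diagram} $D$ is a string with a sign
$\sign(e)=\pm1$ on each arrow $e$. Erasing the signs gives a string
$\underline D$. Strings and diagrams are considered up to
orientation-preserving homeomorphism. The string and the diagram of rank $0$
are denoted $O$. We write $ab$ for the arc running from $a$ to $b$ in the
positive direction. An arc is \emph{free} if there are no endpoints in its
interior. Two arrows are \emph{linked} if their endpoints alternate on the
circle.

Consider the following \emph{moves} on diagrams, together with their
inverses.
\begin{itemize}
\item[(a)] Add a \emph{kink}, that is, an arrow of either sign and either
direction joining the ends of a free arc.
\item[(b)] Take two disjoint free arcs, one with ends $a,a'$ and the other
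with ends $b,b'$ (in any order), and add arrows $(a,b)$, $(b',a')$ of
opposite signs.
\item[(c)] Given disjoint free arcs $aa^+$, $bb^+$, $cc^+$, replace arrows
$(a^+,b)$, $(b^+,c)$, $(c^+,a)$ of signs $+,+,-$ by arrows $(a,b^+)$,
$(b,c^+)$, $(c,a^+)$ of signs $+,+,-$.
\end{itemize}
The arcs named in a move are its \emph{short arcs}. A \emph{virtual knot} is
a class $[D]$ of diagrams modulo the moves. The same moves without signs
define \emph{homotopy} of strings. Clearly, every move on strings underlies a
move on diagrams.

In \cite{Tu2}, move (a) only adds arrows $(a,b)$ with $ab$ free. This gives
the same equivalence relations. Indeed, for consecutive points $p,q,r,s$ of a
free arc, we can add $(q,r)$ and $(s,p)$ by (b) and then delete $(q,r)$. What
remains is a kink of the other direction, with any desired sign.

\subsection{Cuts}\label{cuts}
A \emph{cut} of a diagram $D$ is a set $F$ of pairwise unlinked arrows.
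Drawn as chords, they divide the disk bounded by the circle into $\#F+1$
\emph{regions}. For a region $\rho$, let $D_\rho$ be the diagram obtained
from $D$ by keeping only the arrows outside $F$ with both endpoints on the
boundary of $\rho$. Thus an arrow outside $F$ \emph{survives} in one of the
$D_\rho$ exactly when it links no arrow of $F$.

An arrow $e=(a,b)\in F$ borders two regions: $e'$ on the side of the arc
$ab$, and $e''$ on the side of $ba$. For a real function $h$ on the set of
regions, the \emph{weight} of $e$ is
\[
w_e(h)=\begin{cases}
\sign(e)&\text{if }\ \sign(e)\,\bigl(h(e'')-h(e')\bigr)>0,\\
0&\text{otherwise.}
\end{cases}
\]
For the cut $F=\{e\}$, we denote the diagrams of $e'$ and $e''$ by $D'_e$ and
$D''_e$.

\subsection{The skein algebra}
Set $R=\QQ[z]$. For a positive arrow $e$ of $D$, let $D^-_e$ be $D$ with the
sign of $e$ reversed. The \emph{skein algebra} $\E$ is the commutative unital
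$R$-algebra generated by the virtual knots, subject to the relations
\begin{equation}\label{skein}
[O]=0,\qquad [D]-[D^-_e]=z\,[D'_e]\,[D''_e].
\end{equation}
Let $\str_0$ be the set of homotopy classes of strings other than the class
of $O$. For a string $\alpha$, let $\langle\alpha\rangle\in R[\str_0]$ be its
homotopy class, or $0$ if $\alpha$ is homotopic to $O$.

\begin{theor}[Turaev]\label{main}
There is an isomorphism of $R$-algebras $\nabla:\E\to R[\str_0]$ such that,
for every diagram $D$,
\begin{equation}\label{nabla}
\nabla([D])=\sum_F\frac{z^{\#F}}{(\#F+1)!}\,\sum_f\,\prod_{e\in F}w_e(f)\,
\prod_\rho\langle\underline D_\rho\rangle .
\end{equation}
Here $F$ runs over the cuts of $D$, $\rho$ runs over the regions of $F$, and
$f$ runs over the bijections from the set of regions to $\{1,\dots,\#F+1\}$.
\end{theor}

This is the canonical map of \cite[Formula 10.3.1]{Tu2}. There the sum is
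taken over certain labelings $f\in\lbl_n(D)$ of the arcs between consecutive
endpoints. Such a labeling takes all the values $1,\dots,n$, jumps at the
endpoints of $n-1$ pairwise unlinked arrows, and is constant along the
boundary of each region of this cut $F$. So it is a bijection from the
regions to $\{1,\dots,n\}$. The remaining condition on a labeling is that
$f(e'')-f(e')$ has the sign of $e$ for all $e\in F$. This says that
$\prod_e w_e(f)\neq0$, and the product is then Turaev's sign
$(-1)^{|f|_-}$.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The algebras without moves}
Let $P$ be the polynomial $R$-algebra on the strings of positive rank, and
put $O=0$ in $P$. Let $J_m\subset P$ be the ideal generated by the
differences $\alpha-\beta$, where $\alpha,\beta$ are strings of rank $\leq m$
related by one move. Then $0=J_0\subset J_1\subset\cdots$. Set
$J=\bigcup_m J_m$.

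Let $Q$ be the commutative unital $R$-algebra generated by the diagrams,
subject only to $O=0$ and $D-D^-_e=zD'_eD''_e$. Let $I\subset Q$ be the ideal
generated by the differences of diagrams related by one move. By definition,
\[
P/J=R[\str_0],\qquad Q/I=\E .
\]

For a diagram $D$, set
\begin{equation}\label{phi}
\Phi(D)=\sum_F z^{\#F}\int\prod_{e\in F}w_e(h)\,
\prod_\rho\underline D_\rho\;dh\ \in P .
\end{equation}
The integral is taken over the unit cube of functions $h$ assigning a
\emph{height} in $[0,1]$ to each region of $F$. We ignore the null set on
which two heights coincide. The integrand depends only on the order of the
heights, and each order occupies volume $1/(\#F+1)!$. Hence $\Phi(D)$ has
coefficients in $R$, and its image in $P/J$ is the right-hand side of
\eqref{nabla}. The empty cut contributes $\underline D$. Every other cut
contributes a multiple of a product of strings of smaller rank.

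\begin{lemma}\label{free}
The map $\Phi$ extends to an isomorphism of $R$-algebras $Q\to P$.
\end{lemma}

\begin{proof}
Clearly $\Phi(O)=0$. Let $e$ be a positive arrow of $D$. The cuts not
containing $e$ contribute equally to $\Phi(D)$ and $\Phi(D^-_e)$. A cut
containing $e$ consists of $e$, a cut of $D'_e$, and a cut of $D''_e$. Its
regions correspond to the regions of these two cuts and have the same
strings. The weights of $e$ in $D$ and in $D^-_e$ are $1$ and $0$ if
$h(e')<h(e'')$, and $0$ and $-1$ otherwise. Their difference is always $1$,
so the integral splits into a product and
\[
\Phi(D)-\Phi(D^-_e)=z\,\Phi(D'_e)\,\Phi(D''_e).
\]
Thus $\Phi$ defines an algebra homomorphism $Q\to P$.

Let $\iota:P\to Q$ be the algebra homomorphism which gives the sign $+$ to
all arrows of a string. In $Q$, changing a sign alters a diagram by a
polynomial in diagrams of smaller rank. By induction on the rank, $\iota$ is
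onto. The endomorphism $\Phi\iota$ of $P$ adds to each variable a polynomial
in variables of smaller rank, so it is an automorphism. Therefore $\iota$ is
bijective, and so is $\Phi$.
\end{proof}

\subsection{The effect of a move}

\begin{lemma}\label{moves}
If diagrams $D,\widetilde D$ of rank $\leq m$ are related by one move, then
\[
\Phi(D)-\Phi(\widetilde D)\equiv\underline D-\underline{\widetilde D}
\pmod{J_{m-1}} .
\]
\end{lemma}

\begin{proof}
We must show that the non-empty cuts contribute equally to $\Phi(D)$ and
$\Phi(\widetilde D)$ modulo $J_{m-1}$. The strings of such cuts have rank
$\leq m-1$. Modulo $J_{m-1}$, we may therefore apply to them any move which
does not raise the rank.

Call the arrows involved in the move \emph{active} and all others
\emph{passive}. The components of the complement of the short arcs are the
\emph{long arcs}; they contain all passive endpoints. Write a cut as
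$G\cup A$, with $G$ passive and $A$ active. We fix $G$ and compare the
integrands in \eqref{phi}, using two observations.
\begin{itemize}
\item[(i)] If a region is bounded only by short arcs and arrows of $A$, then
its string is $O$ and the cut contributes $0$.
\item[(ii)] Let $A_1,A_2$ be cuts of $D$ or $\widetilde D$ consisting of
active arrows and having no such region. Suppose that they separate the same
pairs of long arcs. Then $G\cup A_1$ is a cut if and only if $G\cup A_2$ is.
The regions of these two cuts meet the long arcs in the same sets, so we can
identify them. The surviving passive arrows and the weights of the arrows of
$G$ are then the same. Only the surviving active arrows and the weights of
the active arrows remain to be compared.
\end{itemize}

\smallskip
\emph{Cuts with $A=\emptyset$, $G\neq\emptyset$.} Each short arc lies on the
boundary of one region. If this region is the same for all short arcs, then
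its strings in $D$ and $\widetilde D$ differ by the given move, and the other
strings coincide. Otherwise no active arrow survives, except possibly one in
move (c). The move only slides the endpoints of that arrow along the short
arcs, so all the strings coincide. In both cases the contributions are
congruent. From now on $A\neq\emptyset$.

\smallskip
\emph{Move} (a). The cut contains the kink and contributes $0$ by (i).

\smallskip
\emph{Move} (b). Let $e_1=(a,b)$ and $e_2=(b',a')$ be the active arrows. A
cut containing both contributes $0$ by (i). Each of $e_1,e_2$ separates the
two long arcs, so (ii) applies to $G\cup\{e_1\}$ and $G\cup\{e_2\}$. In
either cut the other active arrow disappears or survives as a kink, which we
delete. Since $e_1,e_2$ have opposite directions, $e_1'=e_2''$ and
$e_1''=e_2'$. Since they also have opposite signs, $w_{e_1}(h)=-w_{e_2}(h)$.
The two contributions cancel.

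\smallskip
\emph{Move} (c). There are three long arcs and two possible cyclic orders of
the active endpoints. For the order $a,a^+,b,b^+,c,c^+$, each active arrow
before the move leads from the beginning of a long arc to its end, and the
active arrows after the move are pairwise linked. For the order
$a,a^+,c,c^+,b,b^+$, each active arrow after the move leads from the end of a
long arc to its beginning, and the active arrows before the move are pairwise
linked.

Exchanging $D$ and $\widetilde D$ if necessary, we may thus assume that the
active arrows $e_1,e_2,e_3$ of $D$ join the ends of the long arcs
$X_1,X_2,X_3$, respectively, while the corresponding arrows
$\tilde e_1,\tilde e_2,\tilde e_3$ of $\widetilde D$ are pairwise linked. We
choose the numbering so that $e_3$ is the negative arrow. Below,
$\{i,j,k\}=\{1,2,3\}$.

Let $\#A=1$. The arrow $\tilde e_i$ is obtained from $e_i$ by sliding the
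endpoints along short arcs. So (ii) applies to $G\cup\{e_i\}$ and
$G\cup\{\tilde e_i\}$, and $e_i,\tilde e_i$ have equal weights. In
$\widetilde D$ the other two active arrows link $\tilde e_i$ and disappear.
In $D$, if some arrow of $G$ joins $X_j$ to $X_k$, then both $e_j$ and $e_k$
disappear. If not, both survive. In that case the head of one is adjacent to
the tail of the other across the short arc between $X_j$ and $X_k$. Their
remaining endpoints are adjacent in the surviving string too, since $e_i$ and
all endpoints on $X_i$ are absent from it. We delete $e_j,e_k$ by the inverse
of (b). Hence the two contributions are congruent.

Cuts with $\#A\geq2$ occur only in $D$. Those with $\#A=3$ contribute $0$ by
(i). Each pair $\{e_i,e_j\}$ separates all three long arcs from one another,
so (ii) applies to the three cuts $G\cup\{e_i,e_j\}$. In each of them $e_k$
survives as a kink, which we delete. It remains to add up the products
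$w_{e_i}w_{e_j}$. For $l=1,2,3$, let $x_l$ be the height of the region
meeting $X_l$ near its two ends. In the cut $G\cup\{e_i,e_j\}$, the arrow
$e_i$ borders the regions of heights $x_i,x_k$, and $e_j$ borders those of
heights $x_j,x_k$. Write $\theta(\cdot)$ for $1$ or $0$ according as the
enclosed inequalities hold or not. For the first cyclic order, the pairs
$\{e_1,e_2\}$, $\{e_1,e_3\}$, $\{e_2,e_3\}$ give
\begin{equation}\label{three}
\theta(x_1<x_3,\ x_2<x_3)-\theta(x_1<x_2<x_3)-\theta(x_2<x_1<x_3)=0 .
\end{equation}
For the second cyclic order all the inequalities are reversed, and the sum is
again $0$.
\end{proof}

\subsection{End of the proof}
Lemma \ref{moves} gives $\Phi(I)\subset J$. By Lemma \ref{free}, $\Phi(I)$ is
an ideal of $P$. We show by induction on $m$ that it contains $J_m$, the case
$m=0$ being trivial. A generator of $J_m$ has the form
$\underline D-\underline{\widetilde D}$, where $D,\widetilde D$ are diagrams
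of rank $\leq m$ related by one move. By Lemma \ref{moves} and the induction
hypothesis,
\[
\underline D-\underline{\widetilde D}\ \in\ \Phi(D-\widetilde D)+J_{m-1}\
\subset\ \Phi(I).
\]
Hence $\Phi(I)=J$. The isomorphism $\Phi:Q\to P$ therefore induces an
isomorphism from $\E=Q/I$ onto $R[\str_0]=P/J$, and it is given by
\eqref{nabla}. \qed

\section{Comultiplication and the group of invariants}\label{hopf}

Turaev also states, omitting the details, that $\nabla$ is an isomorphism of
Hopf algebras \cite[Theorem 11.4.1]{Tu2}. We derive this from Section
\ref{proof}, along with the Lie bracket and the group law of
\cite[Section 9]{Tu2}. The second half of the argument is the usual passage
from characters of a Hopf algebra to their logarithms; compare
\cite[Sections 11--13]{Tu1}.

\subsection{Statement}
Let $\g$ be the module of $R$-valued homotopy invariants of strings vanishing
on $O$. We also regard each $u\in\g$ as an algebra homomorphism
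$R[\str_0]\to R$. For $u,v\in\g$ and a string $\alpha$, put
\[
[u,v](\alpha)=\sum_e\bigl(u(\alpha'_e)\,v(\alpha''_e)
-u(\alpha''_e)\,v(\alpha'_e)\bigr),
\]
where $e$ runs over the arrows of $\alpha$. In our notation, Turaev's
comultiplication is
\[
\Delta(D)=\sum_{C,f}z^{\#C}\prod_{e\in C}w_e(f)
\prod_{f(\rho)=1}[D_\rho]\ \otimes\prod_{f(\rho)=2}[D_\rho]\ \in\E\otimes_R\E,
\]
where $C$ runs over the cuts of $D$ and $f$ over all maps from the regions of
$C$ to $\{1,2\}$. Let $\varepsilon:\E\to R$ be the algebra homomorphism
sending all virtual knots to $0$.

\begin{theor}\label{hopfthm}
The map $\Delta$ defines a coassociative algebra homomorphism
$\E\to\E\otimes_R\E$ with counit $\varepsilon$. The operation $[\,,]$ is a
Lie bracket in $\g$. The Campbell--Hausdorff series
$\mu(u,v)=u+v+\frac z2[u,v]+\cdots$ of the bracket $z[\,,]$ is finite on
every string, and
\[
(u\nabla\otimes v\nabla)\,\Delta=\mu(u,v)\,\nabla\qquad(u,v\in\g).
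\]
\end{theor}

In particular, $\mu$ is a group law on $\g$, with unit $0$ and inversion
$u\mapsto-u$. Polynomials over $R$ are determined by their values, so
$\nabla$ carries $\Delta$ to the comultiplication in $R[\str_0]$ dual to
$\mu$. Thus $\nabla$ is an isomorphism of Hopf algebras.

\subsection{Proof of Theorem \ref{hopfthm}}
Let $u_1,\dots,u_n$ be homotopy invariants of strings which vanish on $O$ and
take values in a commutative $R$-algebra $B$. Define
$\chi_{u_1,\dots,u_n}(D)\in B$ by \eqref{phi}, with heights ranging over
$[0,n]$ and with $\underline D_\rho$ replaced by $u_k(\underline D_\rho)$
when $k-1<h(\rho)<k$. The computations in Lemmas \ref{free} and \ref{moves}
compare integrands region by region at fixed heights. They therefore show
that $\chi_{u_1,\dots,u_n}$ is an algebra homomorphism $\E\to B$. Note that
$\chi_u=u\nabla$.

Let $0<p<n$. Given a cut $F$ with heights, let $C\subset F$ consist of the
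arrows bordering one region of height $<p$ and one of height $>p$. In each
region of $C$, the heights are all $<p$ or all $>p$; put $f=1$ or $f=2$
accordingly. Then $w_e(h)=w_e(f)$ for $e\in C$, and the remaining data form
an arbitrary cut of each $D_\rho$, with heights in $[0,p]$ or $[p,n]$,
respectively. Multiplying values in $B$, we obtain
\begin{equation}\label{concat}
(\chi_{u_1,\dots,u_p}\otimes\chi_{u_{p+1},\dots,u_n})\,\Delta(D)
=\chi_{u_1,\dots,u_n}(D).
\end{equation}
Take $B=R[\str_0]^{\otimes n}$, and let $u_k$ place $\langle\alpha\rangle$ in
the $k$-th factor. For $n=2$, Formula \eqref{concat} reads
$(\nabla\otimes\nabla)\Delta(D)=\chi_{u_1,u_2}(D)$. Since
$\nabla\otimes\nabla$ is an isomorphism, $\Delta$ defines an algebra
homomorphism on $\E$. For $n=3$, it shows that $\nabla^{\otimes3}$ takes both
$(\Delta\otimes\id)\Delta$ and $(\id\otimes\Delta)\Delta$ to
$\chi_{u_1,u_2,u_3}$, which gives coassociativity. The terms of $\Delta(D)$
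with constant $f$ add up to $[D]\otimes1+1\otimes[D]$, so $\varepsilon$ is a
counit.

Now take $B=R$, and let $*$ be the convolution product in $\Hom_R(\E,R)$.
Since $\Delta$ does not raise the total rank, a convolution of $n$ linear
forms vanishing on $1$ annihilates every product of diagrams of total rank
$<n$. Hence the series $\exp$, $\log$, and Campbell--Hausdorff below are
finite on each element of $\E$.

For $u\in\g$, let $\delta_u$ be the coefficient of $t$ in $\chi_{tu}$. It
sends $[D]$ to $u(\underline D)$, and it vanishes on $1$ and on products of
two or more virtual knots. Formula \eqref{concat} and a rescaling of heights
give $\chi_u^{*t}=\chi_{u,\dots,u}=\chi_{tu}$ for all integers $t\geq1$. So
$\exp(t\log\chi_u)=\chi_{tu}$ identically in $t$. Comparing linear terms, we
get $\chi_u=\exp\delta_u$.

The forms $\delta_u,\delta_v$ are derivations at $\varepsilon$, hence so is
their commutator. Only the cuts with $\#C=1$ contribute to its value on
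$[D]$. An arrow $e$ of either sign contributes
$z\bigl(u(\underline D'_e)v(\underline D''_e)
-u(\underline D''_e)v(\underline D'_e)\bigr)$, so this value is
$z[u,v](\underline D)$. As moves on strings lift to diagrams, it follows that
$[u,v]\in\g$ and
\[
\delta_u*\delta_v-\delta_v*\delta_u=z\,\delta_{[u,v]} .
\]
The linear map $u\mapsto\delta_u$ is injective and $z$ is not a zero divisor,
so $[\,,]$ is a Lie bracket. Finally, the Campbell--Hausdorff formula gives
\[
\chi_u*\chi_v=\exp\delta_u*\exp\delta_v=\exp\delta_{\mu(u,v)}
=\chi_{\mu(u,v)},
\]
which is the required identity. \qed

\end{document}
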